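\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On integrability by quadratures of the rheonomic nonholonomic Bilimovich system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bilimovich system is a free rigid body with the constraint $\omega_1=g(t)\,\omega_2$. It has been regarded as integrable by quadratures, and Borisov and Tsiganov conjectured that it reduces to an elliptic quadrature. For every nonconstant $g$ meromorphic in the complex plane we prove that there are exactly two integrable cases: the known one and a new one of Hess type. For any other inertia tensor at most countably many energy levels are integrable, even if elliptic functions are admitted. For $g=\cos t$ and an explicit generic class of tensors, no level of positive energy is integrable.
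\end{abstract}

\section{Introduction}
Let $\omega=(\omega_1,\omega_2,\omega_3)$ be the angular velocity of a rigid body in the body frame, and let $I$ be its symmetric positive definite inertia tensor. Under the rheonomic constraint $\omega_1=g(t)\,\omega_2$, with $g$ a real function, the Euler equations become
\begin{equation}\label{bil}
I\dot\omega=I\omega\times\omega+\lambda a\,,\qquad (a,\omega)=0\,,\qquad a=(1,-g(t),0)\,,
\end{equation}
where $\lambda$ is a Lagrange multiplier. The plane of admissible velocities turns about the third coordinate axis. The reaction does no work, so the energy $E=\frac12(I\omega,\omega)$ is conserved. For constant $g$ this is the Suslov problem.

In 1913 Bilimovich introduced this system and treated an axially symmetric body \cite{bil}. In 2020 Borisov and Tsiganov \cite{bt20} reduced (\ref{bil}) with arbitrary $I$ to one nonautonomous equation for $\omega_3$, which they regarded as a formal quadrature. They solved it under the condition
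\[
I_{13}=I_{23}=0\,,\tag{P}
\]
that is, when the third axis is principal. For the general case they conjectured a reduction to an elliptic quadrature, by analogy with a change of time that Bilimovich used for his nonholonomic pendulum. They also studied $g=\cos t$ numerically. The sequel \cite{bmt21} describes (\ref{bil}) as integrable by quadratures and turns to an inhomogeneous constraint. Later the Bilimovich constraint was used in control problems \cite{mik22}.

In this note we determine when (\ref{bil}) is actually integrable. Consider the positive definite $2\times2$ matrix
\[
J_{ij}=I_{ij}-\frac{I_{i3}I_{j3}}{I_{33}}\,,\qquad i,j=1,2,
\]
and the condition
\[
J_{11}=J_{22}\,,\qquad J_{12}=0\,.\tag{H}
\]
Since $J^{-1}$ is the upper left block of $I^{-1}$, condition (H) says that the third axis is perpendicular to a circular section of the gyration ellipsoid. Hess imposed this condition on the centre of mass of a heavy top \cite{hess}; see \cite{bbm16} for scleronomic nonholonomic analogues. A body with three different principal moments has three axes of type (P) and two of type (H).

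We integrate case (H) for arbitrary $g$. Our main result, Theorem~\ref{main}, is that for each nonconstant meromorphic $g$ the cases (P) and (H) are the only integrable ones. Theorem~\ref{cos} shows that the numerical example of \cite{bt20} is not integrable at any positive energy. Thus the conjecture fails. Theorems~\ref{series} and~\ref{elastica} show that neither the countable set of exceptional energies nor the meromorphy assumption can be dropped from Theorem~\ref{main}. As in \cite{bt20}, we deal with the equations for $\omega$ and not with the attitude of the body.

\subsection{On Riccati equations that are integrable by quadratures}
We consider functions of $t$ meromorphic in a disc centred on the real axis, and pass to a smaller such disc when necessary. Let $\mathcal F\supset\mathbb C$ be a differential field of such functions. A bar over a field denotes its algebraic closure. Recall that derivations extend uniquely to algebraic extensions.

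We call an equation
\begin{equation}\label{ric0}
\dot z=R(z)\,,\qquad R\in\mathcal F[z]\,,\quad \deg R=2\,,
\end{equation}
\emph{integrable by quadratures} if at least one of the following holds.
\begin{itemize}
\item[(Q1)] Some solution lies in a differential field obtained from $\mathcal F$ in finitely many steps. Each step adjoins an algebraic element, or a solution of a separable equation $\dot y=\alpha\,G(y)$. Here $\alpha$ lies in the preceding field and $G$ is an algebraic function with constant coefficients.
\item[(Q2)] Some nonconstant first integral $H(t,z)$ lies in a field obtained from $\mathcal F(z)$ in finitely many steps. Each step adjoins an algebraic element, or an element $y$ such that the pair $y_t,y_z$ or the pair $y_t/y,\,y_z/y$ lies in the preceding field.
\end{itemize}
In (Q1) the choices $G=1$, $G=y$ and $G^2$ a quartic give integrals, exponentials, and elliptic functions of a new time $\int\alpha\,dt$. The inversion of any Abelian integral is allowed as well. Condition (Q2) covers solutions in implicit form.

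For Liouvillian functions the next lemma is classical, see \cite{kap,sin92}. We include a proof because (Q1) admits more functions.

\begin{lemma}\label{alg}
Equation (\ref{ric0}) is integrable by quadratures if and only if it has a solution in $\overline{\mathcal F}$. In that case all its solutions are found by two quadratures.
\end{lemma}

\begin{proof}
If $z_0\in\overline{\mathcal F}$ is a solution, then $1/(z-z_0)$ satisfies a linear first-order equation. This gives sufficiency and the last assertion.

For necessity, treat $z$ as an indeterminate and put $D=\partial_t+R\,\partial_z$. If $m\neq0$ satisfies $Dm+R_zm=0$, then $w=m_z/m$ satisfies
\begin{equation}\label{w}
Dw+R_zw+R_{zz}=0\,.
\end{equation}

We claim that if $\mathcal G\supset\mathcal F$ is a differential field and (\ref{w}) has a solution algebraic over $\mathcal G(z)$, then (\ref{ric0}) has a solution in $\overline{\mathcal G}$. Averaging over conjugates, we may take $w\in\mathcal G(z)$, and $w\ne0$ because $R_{zz}\ne0$. If $w$ were a polynomial, $w_t+(Rw)_z$ would have degree $\deg w+1$ and could not equal $-R_{zz}$. So $w$ has a pole $z_0\in\overline{\mathcal G}$, say of order $j$. The coefficient of $(z-z_0)^{-j-1}$ in (\ref{w}) gives $\dot z_0=R(z_0)$, as claimed.

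Assume (Q1). It suffices to descend one step. Let $\mathcal G$ be algebraically closed, let $y$ be transcendental over $\mathcal G$ with $\dot y=\alpha G(y)$, and let $z\in\overline{\mathcal G(y)}\setminus\mathcal G$ be a solution. The $\mathcal G$-linear derivation $\delta=G(y)\,\partial/\partial y$ commutes with $d/dt$, since their commutator vanishes on $\mathcal G$ and on $y$. Also $\delta z\neq0$. Hence $m=1/\delta z$ satisfies $\dot m+R_zm=0$. Now $\overline{\mathcal G(y)}=\overline{\mathcal G(z)}$, and $d/dt=D$ on this field. By the claim, (\ref{ric0}) has a solution in $\mathcal G$.

Assume (Q2). Then $m=H_z\neq0$ gives a solution $w$ of (\ref{w}) in the last field, and we descend step by step. At an algebraic step we average over conjugates. At a transcendental step we expand $w=\sum_{j\le n}w_jy^j$ with $w_n\ne0$. If $y$ is an exponential, or if $n\le0$, then $w_0$ solves (\ref{w}). If $y$ is an integral and $n>0$, then $Dw_n+R_zw_n=0$, so $\partial_zw_n/w_n$ solves (\ref{w}). We arrive at $\mathcal F(z)$ and apply the claim.
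\end{proof}

\section{Integration of the deformed Euler equations}
Introduce three polynomials in $g$,
\begin{gather*}
N=J_{11}g^2+2J_{12}g+J_{22}\,,\qquad L=I_{23}g-I_{13}\,,\\
K=J_{12}(1-g^2)+(J_{11}-J_{22})g\,.
\end{gather*}
The polynomial $N$ is positive on $\mathbb R$ and has two simple nonreal roots. Condition (P) means $L\equiv0$, and condition (H) means $K\equiv0$.

The constraint plane is spanned by $e=(0,0,1)$ and $b=\bigl(g,\,1,\,-(I_{13}g+I_{23})/I_{33}\bigr)$. Since $Ib=(J_{11}g+J_{12},\,J_{12}g+J_{22},\,0)$, we have
\[
(Ib,e)=0\,,\quad (Ib,b)=N\,,\quad (Ib,a)=K\,,\quad (Ie,a)=-L\,,\quad b\times e=a\,.
\]
The vectors $n_1=e/\sqrt{I_{33}}$ and $n_2=b/\sqrt N$ are therefore orthonormal with respect to $I$. Write
\[
\omega=u\,n_1+v\,n_2\,,\qquad u^2+v^2=h^2\,,\qquad h=\sqrt{2E}>0\,.
\]
As $n_1$ is constant, $\dot n_2$ is $I$-orthogonal to both $n_1$ and $n_2$. The scalar products of (\ref{bil}) with $n_1$ and $n_2$ give the equivalent system
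\begin{equation}\label{uv}
\dot u=v\,(pv-qu)\,,\qquad \dot v=-u\,(pv-qu)\,,
\end{equation}
where $pv-qu=(I\omega,n_2\times n_1)$, that is,
\[
p=\frac{K}{\sqrt{I_{33}}\,N}\,,\qquad q=\frac{L}{I_{33}\sqrt N}\,.
\]
For $u+iv=he^{i\theta}$ this reads $\dot\theta=h(q\cos\theta-p\sin\theta)$. Hence $z=(u+iv)/h$ satisfies the Riccati equation
\begin{equation}\label{ric}
\dot z=R(z)=\frac h2\,(A-Bz^2)\,,\qquad A=p+iq\,,\quad B=p-iq\,.
\end{equation}
Equivalently, $\tan(\theta/2)=\psi_2/\psi_1$, where
\begin{equation}\label{lin}
\dot\psi=\frac h2\begin{pmatrix}p&q\\ q&-p\end{pmatrix}\psi\,.
\end{equation}
The equation for $\theta$ is that of a bicycle of length $1/h$ whose front wheel has velocity $(p,q)$. In that setting the linear form (\ref{lin}) is due to Foote \cite{foote}, see also \cite{blpt}.

If $p$ and $q$ vanish for all $t$, then $u$ and $v$ are constant and the system is trivially integrable. From now on we exclude this case, so $AB=p^2+q^2\not\equiv0$. For analytic $g$, let $\mathcal F$ be the differential field generated over $\mathbb C$ by $g$ and $\sqrt N$. On an energy level, $z$ and $\omega$ are rational functions of each other over $\mathcal F$. We call the level $E>0$ \emph{integrable} if (\ref{ric}) is integrable by quadratures over $\mathcal F$.

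\subsection{Two cases integrable for an arbitrary constraint}
In case (P) we have $q=0$ and $\dot u=p(h^2-u^2)$, so
\begin{equation}\label{solP}
u=h\tanh\xi\,,\qquad v=\pm\frac h{\cosh\xi}\,,\qquad \xi=h\int p\,dt+c\,.
\end{equation}
This is the solution found in \cite{bt20}, with $\tanh$ in place of the $\tan$ printed in its preprint version.

In case (H) we have $p=0$, $N=J_{11}(1+g^2)$ and $\dot v=q(h^2-v^2)$. So $v=h\tanh\xi$ and $u=\pm h/\cosh\xi$ with $\dot\xi=hq$. In the original variables,
\begin{equation}\label{solH}
\begin{gathered}
\omega_1=g\,\omega_2\,,\qquad
\omega_2=\frac{h\tanh\xi}{\sqrt{J_{11}(1+g^2)}}\,,\\
\omega_3=\pm\frac{h}{\sqrt{I_{33}}\cosh\xi}-\frac{I_{13}g+I_{23}}{I_{33}}\,\omega_2\,,\\
\xi=\frac{h}{I_{33}\sqrt{J_{11}}}\int\frac{I_{23}g-I_{13}}{\sqrt{1+g^2}}\,dt+c\,.
\end{gathered}
\end{equation}
In both cases the two remaining real solutions correspond to $c=\pm\infty$. In case (H) they satisfy the Hess relation $(I\omega)_3=0$.

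\subsection{Energy as a spectral parameter}
Together with (\ref{ric}) we use the linear system $\dot V=hMV$ for $V=(X,Y,Z)$ given by
\begin{equation}\label{sym}
\dot X=hAZ\,,\qquad \dot Y=hBZ\,,\qquad \dot Z=\frac h2\,(BX+AY)\,.
\end{equation}
The eigenvalues of $M$ are $0$ and $\pm\sqrt{AB}$. Three facts follow by direct differentiation. The quantity $Z^2-XY$ is constant. The polynomial $P=Yz^2-2Zz+X$ satisfies $DP=R_zP$, so for $V\ne0$ its roots solve (\ref{ric}). Conversely, two different solutions $z_\pm$ of (\ref{ric}) give a solution
\begin{equation}\label{V}
V=\frac{1}{z_+-z_-}\,\bigl(2z_+z_-,\;2,\;z_++z_-\bigr)
\end{equation}
of (\ref{sym}).

The following tool adapts to (\ref{ric}) the idea of Drach \cite{drach} that a spectral problem solvable by quadratures for all values of the parameter is finite-gap. See \cite{bge97,bre10} for the Schr\"odinger equation.

\begin{lemma}\label{poly}
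If uncountably many levels are integrable, then (\ref{sym}) has a nonzero solution which is a polynomial in $h$ with coefficients holomorphic in some disc of the $t$-plane.
\end{lemma}

\begin{proof}
Let $\mathcal F_0$ be the algebraic closure of the differential field generated over $\mathbb Q$ by $g,\sqrt N,p,q$. It is countable, so there is an integrable level whose $h$ is transcendental over $\mathcal F_0$. By Lemma~\ref{alg}, equation (\ref{ric}) has a solution $z$ algebraic over $\mathcal F_0(h,c_1,\ldots,c_l)$, where the $c_j\in\mathbb C$ are algebraically independent over $\mathcal F_0(h)$.

Expand $z$ as a Puiseux series in $c_l$, on which $d/dt$ acts coefficientwise. Its order is nonnegative, since otherwise the lowest term of $Bz^2$ could not cancel. Its constant term is therefore again a solution. Repeating this, we get a solution algebraic over $\mathcal F_0(h)$.

Now embed $\overline{\mathcal F_0(h)}$ in the field of Puiseux series in $1/h$ over $\mathcal F_0$. Differentiation in $t$ does not raise the degree in $h$. So the equation $A-Bz^2=2\dot z/h$ forces
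\[
z=\pm\sqrt{A/B}+\text{terms of negative degree}.
\]
Two solutions $z,\tilde z$ with the same sign coincide. Indeed, $d=z-\tilde z$ satisfies $-B(z+\tilde z)d=2\dot d/h$, and for $d\ne0$ the two sides have different degrees. On the other hand, the automorphism $\sigma:h^r\mapsto e^{i\pi r}h^r$ preserves $\overline{\mathcal F_0(h)}$, and $z\mapsto-\sigma z$ takes a solution to a solution with the opposite sign. So $\overline{\mathcal F_0(h)}$ contains exactly two solutions $z_\pm$. Conjugates of solutions are solutions, hence $z_++z_-$ and $z_+z_-$ lie in $\mathcal F_0(h)$.

We can thus write (\ref{V}) as $V=fW$, where $W\in\mathcal F_0[h]^3$ has coprime entries and $f^2\in\mathcal F_0(h)$. The function $\dot f/f$ is rational in $h$. Its value at $h=\infty$ is $\dot c/(2c)$, where $c\in\mathcal F_0$ is the leading coefficient of $f^2$. The identity $(\dot f/f)W=hMW-\dot W$ and coprimality show that $\dot f/f$ is a polynomial in $h$. Hence $\dot f/f=\dot c/(2c)$, and $\sqrt c\,W$ solves (\ref{sym}). As $h$ is transcendental over $\mathcal F_0$, it does so identically in $h$.
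\end{proof}

\subsection{Meromorphic constraints}
We shall use the following theorem of Lewis, Rossi and Weitsman \cite[Theorem~1]{lrw84}, stated here for the subharmonic function $\log|F|$. If $F$ is a transcendental entire function, there is a path $\Gamma$ tending to infinity on which $F\to\infty$ and
\begin{equation}\label{lrw}
\int_\Gamma|F|^{-\varepsilon}\,|dt|<\infty\qquad\text{for every }\varepsilon>0\,.
\end{equation}

\begin{theorem}\label{main}
Let $g$ be nonconstant, meromorphic in $\mathbb C$ and real on the real axis. If $I$ satisfies {\rm(P)} or {\rm(H)}, every energy level of (\ref{bil}) is integrable by quadratures. For every other $I$, at most countably many levels are integrable.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{solP}) and (\ref{solH}). Suppose that $K\not\equiv0$, $L\not\equiv0$, and that uncountably many levels are integrable.

\emph{Step 1. The leading coefficient.} Let $V=\sum_{j=0}^nV_jh^j$, $V_n\ne0$, be the solution from Lemma~\ref{poly}. Then
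\begin{equation}\label{rec}
\dot V_0=0\,,\qquad \dot V_j=MV_{j-1}\quad(1\le j\le n)\,,\qquad MV_n=0\,.
\end{equation}
The last equation means $Z_n=0$ and $BX_n+AY_n=0$, so neither $X_n$ nor $Y_n$ vanishes identically. The coefficient of $h^{2n}$ in $Z^2-XY$ is therefore a nonzero constant $c=-X_nY_n$. Hence
\begin{equation}\label{top}
BX_n^2=cA\,,\qquad AY_n^2=cB\,.
\end{equation}
Let $\Omega$ be the plane with the poles of $g$ and the zeros of $N(g(t))$ removed. It is the complement of a discrete set, so it is connected. The functions $A$ and $B$ continue holomorphically along every path in $\Omega$. By (\ref{rec}) so do all the $V_j$, and (\ref{top}) persists.

\emph{Step 2. Two values that $g$ must omit.} Consider the rational function of $g$
\[
\Phi=\frac{q^2}{p^2}=\frac{L^2N}{I_{33}K^2}\,.
\]
It has odd order at each root of $N$. So it is nonconstant and equals $0$ or $\infty$ at these roots. It takes the value $-1$ at some point $g_*$ of the Riemann sphere. Since $\Phi$ maps $\mathbb R\cup\{\infty\}$ into $[0,\infty]$, the point $g_*$ is finite and nonreal. Thus $N(g_*)\ne0$ and $L(g_*)\ne0$.

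At $g=g_*$ we have $AB=0$ and $A-B=2iq\neq0$. So for either branch of $\sqrt N$, exactly one of $A$ and $B$ vanishes there. If $g(t_*)=g_*$ for some $t_*\in\mathbb C$, then $t_*\in\Omega$ and one of the identities (\ref{top}) fails at $t_*$. Hence $g$ omits $g_*$. Since $\Phi(\bar g_*)=-1$, it omits $\bar g_*$ too.

\emph{Step 3. Growth along an asymptotic path.} The function $F=1/(g-g_*)$ is entire and nonconstant. It omits the value $1/(\bar g_*-g_*)$, so it is transcendental. Take the path $\Gamma$ from (\ref{lrw}), on which $g\to g_*$.

Discarding an initial arc, we may assume that $g(\Gamma)$ lies in a small disc about $g_*$. Then $\Gamma\subset\Omega$, and we continue $V$ to $\Gamma$ and along it. On $\Gamma$ the functions $A$ and $B$ are fixed bounded holomorphic functions of $g$ in that disc. By the symmetry of (\ref{top}) we may suppose that $A$ is the one vanishing at $g_*$. Then $|A|\le C_1|g-g_*|$, while $|B|$ is bounded away from zero.

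Let $\ell\in[0,\infty)$ be arc length on $\Gamma$. Since $M$ is bounded, (\ref{rec}) gives $|V_j|\le C_2(1+\ell)^j$ by induction. From (\ref{top}) we get, with some $C_3>0$,
\[
|F|^{-1}=|g-g_*|\ \ge\ \frac{|A|}{C_1}=\frac{|cB|}{C_1|Y_n|^2}\ \ge\ C_3\,(1+\ell)^{-2n}\,.
\]
So the integral (\ref{lrw}) diverges for $\varepsilon=1/(2n+1)$, which is a contradiction.
\end{proof}

The theorem applies to all nonconstant real rational functions, trigonometric polynomials (periodic or not) and elliptic functions $g$. Its proof is unchanged if we enlarge $\mathcal F$ and $\mathcal F_0$ by countably many functions that are meromorphic in the disc and independent of $E$. Hence no analytic change of time $\tau(t)$ independent of the energy can restore integrability, whether or not it is given by quadratures.

\subsection{The constraint with $g(t)=\cos t$}
For this constraint the exceptional energies are generically absent.

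\begin{theorem}\label{cos}
Let $g=\cos t$, $(I_{13},I_{23})\neq(0,0)$ and $I_{12}I_{33}\neq I_{13}I_{23}$. Then no level $E>0$ is integrable by quadratures.
\end{theorem}

\begin{proof}
The assumptions say that $L\not\equiv0$ and $J_{12}\neq0$. Here $\mathcal F=\mathbb C(\zeta,\sqrt N)$ with $\zeta=e^{it}$. If a level is integrable, Lemma~\ref{alg} gives a solution $z(t)$ of (\ref{ric}) algebraic in $\zeta$. By (\ref{lin}) it is meromorphic near the real axis.

Since $p$ and $q$ are even and real, $-z(-t)$ and $1/\overline{z(\bar t\,)}$ are also solutions algebraic in $\zeta$. The first differs from $z$ if $z(0)\ne0,\infty$, and the second differs from $z$ otherwise. So (\ref{V}) gives a solution $V\ne0$ of (\ref{sym}) which, together with $\sqrt N$, is meromorphic on a compact Riemann surface over the $\zeta$-sphere.

We show that $V$ has no poles. At a point of the surface write $V=x^\nu(V_*+o(1))$ with $V_*\ne0$ and $\nu\in\mathbb Q$. Here $x=t-t_0$ if $\zeta\ne0,\infty$, and $x=\zeta^{\pm1}$ otherwise. By (\ref{sym}), $\nu$ is an eigenvalue of the limit of $hx\,(dt/dx)\,M$, which we compute in three cases.

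If $\zeta\ne0,\infty$ and $N\neq0$, the limit is zero.

If $\zeta=0$ or $\infty$, then $g=\infty$, the functions $p$ and $q$ have finite real limits, and $x\,dt/dx=\mp i$. All eigenvalues lie on the imaginary axis, so $\nu=0$.

Finally, let $g_0=\cos t_0$ be a root of $N$. It is nonreal, so $\dot g(t_0)\ne0$. The identity $2K=(1+g^2)\,dN/dg-2gN$ gives
\[
xq\to0\,,\qquad xp\to r=\frac{1+g_0^2}{2\sqrt{I_{33}}\;\dot g(t_0)}\,.
\]
The eigenvalues are $0$ and $\pm hr$. Suppose that $r$ is real. Then $y=g_0^2$ solves $(1+y)^2=\beta(1-y)$ with $\beta=4I_{33}r^2\ge0$. This quadratic has discriminant $\beta^2+8\beta\ge0$, so $g_0^2$ is real and $g_0$ is purely imaginary. But $\operatorname{Re}g_0=-J_{12}/J_{11}\ne0$. Hence $r$ is nonreal, and again $\nu=0$.

Thus $V$ is constant, and $MV=0$. This makes $A/B$ constant, whereas $\Phi=q^2/p^2$ is not.
\end{proof}

In particular, the example integrated numerically in \cite{bt20},
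\[
I_{11}=2\,,\quad I_{22}=1\,,\quad I_{33}=4\,,\quad I_{12}=0.05\,,\quad I_{13}=-1\,,\quad I_{23}=0\,,
\]
cannot be reduced to an elliptic quadrature, in the sense of (Q1) or (Q2), at any $E>0$.

The nearly periodic motion observed there is explained by (\ref{lin}). In this example $q>0$, so the monodromy matrix has positive entries and determinant one, and is therefore hyperbolic. Each level carries exactly two periodic solutions, and all other solutions tend to the stable one.

For special tensors, exceptional energies do occur.

\begin{theorem}\label{series}
Let $g=\cos t$, $I_{12}=I_{23}=0$, $I_{13}\ne0$ and $J_{11}\neq J_{22}$, so that neither {\rm(P)} nor {\rm(H)} holds. Then the levels
\[
E_n=\frac{2I_{33}J_{11}(J_{11}+J_{22})}{(J_{11}-J_{22})^2}\;n^2\,,\qquad n=1,2,\ldots,
\]
are integrable by quadratures.
\end{theorem}

\begin{proof}
Put $S=J_{11}+J_{22}$, $k^2=J_{11}/S$ and $t=\operatorname{am}(\tau,k)$. Then $g=\operatorname{cn}\tau$, $N=S\operatorname{dn}^2\tau$ and $dt=\operatorname{dn}\tau\,d\tau$. With a prime for $d/d\tau$, system (\ref{lin}) becomes $\psi_1'=U\psi_1+\mu\psi_2$, $\psi_2'=\mu\psi_1-U\psi_2$, where
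\[
U=\nu k\,\frac{\operatorname{cn}\tau}{\operatorname{dn}\tau}\,,\qquad
\nu=\frac{h(J_{11}-J_{22})}{2\sqrt{I_{33}J_{11}S}}\,,\qquad
\mu=-\frac{hI_{13}}{2I_{33}\sqrt S}\ne0\,.
\]
Hence $\psi_1''=(U'+U^2+\mu^2)\psi_1$. At $E=E_n$ we have $\nu=\pm n$.

The function $k\operatorname{cn}\tau/\operatorname{dn}\tau$ is a translate of $1/\operatorname{sn}\tau$. So $U$ has simple poles with integer residues $\epsilon=\pm n$ and is odd about each pole. The potential $U'+U^2$ is then even about each pole, and the exponents there are the integers $\epsilon$ and $1-\epsilon$. Their difference is odd, while the Frobenius series proceed in steps of two, so no logarithms occur. All solutions are thus meromorphic in $\tau\in\mathbb C$.

We finish with Picard's classical argument. The shifts by two basic periods of $U$ commute on the solution space, so they have a common eigenvector $\psi_1$. Then $\psi_2/\psi_1=(\psi_1'/\psi_1-U)/\mu$ is an elliptic function of $\tau$, hence algebraic in $\operatorname{cn}\tau=\cos t$. The corresponding solution $z=(\psi_1+i\psi_2)/(\psi_1-i\psi_2)$ lies in $\overline{\mathcal F}$, and Lemma~\ref{alg} applies.
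\end{proof}

\subsection{Constraints leading to an elliptic quadrature}
If $g$ is only required to be analytic on the real axis, the conjectured reduction is possible for specially chosen constraints. We choose $g$ so that the front track of the bicycle is an Euler elastica. The relation of such curves to the bicycle equation is discussed in \cite{blpt}.

\begin{theorem}\label{elastica}
For every $I$ satisfying neither {\rm(P)} nor {\rm(H)} there is a nonconstant, periodic, real-analytic $g$ for which every level $E>0$ reduces to an elliptic quadrature.
\end{theorem}

\begin{proof}
For real $g$ write $p+iq=\rho(g)e^{i\varphi(g)}$. As $\Phi$ is nonconstant, there is a real $g_1$ with $\rho(g_1)>0$ and $(d\varphi/dg)(g_1)\neq0$. Put $\varphi_1=\varphi(g_1)$. Let $\chi(s)$ be an oscillation of the pendulum $\chi''=-\sin\chi$ with small amplitude $\chi_0>0$, where a prime now denotes $d/ds$. The relations
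\[
\varphi(g)=\varphi_1+\chi(s)\,,\qquad dt=\frac{ds}{\rho(g)}
\]
define a nonconstant periodic real-analytic function $g(t)$ close to $g_1$. We have $A\,dt=e^{i\varphi}ds$ and $B\,dt=e^{-i\varphi}ds$. Substitution shows that
\[
X=-ie^{i\varphi_1}\bigl(h^2e^{i\chi}+1\bigr)\,,\qquad
Y=ie^{-i\varphi_1}\bigl(h^2e^{-i\chi}+1\bigr)\,,\qquad Z=h\chi'
\]
solves (\ref{sym}), with
\[
\Lambda^2=Z^2-XY=-(h^4+2h^2\cos\chi_0+1)\neq0\,.
\]
So $z_\pm=(Z\pm\Lambda)/Y$ are two different solutions of (\ref{ric}). Every other solution satisfies
\[
\log\frac{z-z_+}{z-z_-}=-h\Lambda\int\frac{B\,dt}{Y}
=ih\Lambda\int\frac{d\chi}{(h^2+e^{i\chi})\sqrt{2(\cos\chi-\cos\chi_0)}}\,,
\]
and the last integral is elliptic in the variable $e^{i\chi}$.
\end{proof}

By Theorem~\ref{main}, these functions $g$ have no meromorphic continuation to $\mathbb C$.

\section{Conclusion}
The formal quadrature of \cite{bt20} is equivalent to a Riccati equation with spectral parameter $\sqrt{2E}$. For a nonconstant meromorphic constraint it is integrable by quadratures at all energies exactly when the constraint plane turns about a principal axis or a Hess axis. Otherwise the set of integrable energies is at most countable. For $g=\cos t$ this set is empty for generic tensors and infinite for some special ones.

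Two questions remain open here: the description of the exceptional energies for other functions $g$, and the corresponding classification for a constraint $(a(t),\omega)=0$ whose plane contains no axis fixed in the body.

\end{document}
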